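\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Exponential spectra without torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\B}{\mathcal B}
\newcommand{\Calk}{\mathcal Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\ltsr}{\operatorname{ltsr}}
\newcommand{\rtsr}{\operatorname{rtsr}}
\newcommand{\IndG}{\mathfrak I}
\newcommand{\Jac}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\AL}{A_F^{\mathrm{Lip}}}
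\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Horv\'ath and Kania found operators \(S,T\) on the square of a
Bourgain--Delbaen space for which \(ST\) and \(TS\) have different non-zero
exponential spectra. We show that this also happens on \(C(K)\)-spaces, and
that the obstruction can be prescribed. For every abelian group \(G\) there
is a compact Hausdorff space \(K\) such that \(\B(C(K))\) has index group
\(G\) and every component of its invertible group contains an operator
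\(I-2ST\) for which \(I-2TS\) is an exponential. The case \(G=\Z\) answers
the torsion question of Klaja and Ransford negatively. The same construction
makes every unital Banach algebra \(A\) a split quotient of some \(\B(E)\)
whose invertible group is homotopy equivalent to that of \(A\). For
countable non-zero \(G\), a recent theorem of Liu and Shen also yields
separable spaces whose operator algebras have index group \(G\), stable rank
two and non-commutative exponential spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, scalars are complex and the unit of a Banach algebra has norm
one. For a unital Banach algebra \(A\), let \(\Inv(A)\) be its invertible
group. The identity component \(\Inv_0(A)\) consists of the finite products
of exponentials, and
\[
       \IndG(A)=\Inv(A)/\Inv_0(A)
\]
is the \emph{index group}. Harte's \emph{exponential spectrum} \cite{Harte}
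is the set
\[
       \varepsilon_A(a)=\{\lambda\in\C:\lambda1-a\notin\Inv_0(A)\}.
\]
By Jacobson's lemma, \(1-ab\) and \(1-ba\) are invertible simultaneously.
Murphy \cite{Murphy} asked whether one always has
\begin{equation}\label{eq:comm}
 \varepsilon_A(ab)\setminus\{0\}=\varepsilon_A(ba)\setminus\{0\}
 \qquad(a,b\in A).
\end{equation}
Following \cite[Section~7]{HK}, we measure the failure of this identity by
the \emph{Jacobson part}
\[
 \Jac(A)=\{[1-ab]:a,b\in A,\ 1-ba\in\Inv_0(A)\}\subseteq\IndG(A).
\]
Rescaling \(a\) shows that \eqref{eq:comm} holds exactly when \(\Jac(A)\) is
trivial.

The first counterexample, due to Klaja and Ransford \cite{KR}, is
\(C(S^4,M_2(\C))\), whose index group is \(\Z/2\Z\). Their paper ends with
two questions. Does a failure of \eqref{eq:comm} force \(\IndG(A)\) to have
torsion \cite[Question~4.1]{KR}? Can \eqref{eq:comm} fail in the algebra
\(\B(E)\) of operators on a Banach space \cite[Question~4.2]{KR}?

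Horv\'ath and Kania \cite[Theorem~A]{HK} settled the second question. Their
space is \(E=X\oplus X\), where \(X\) is a space of Motakis \cite{Motakis}
with Calkin algebra \(C(S^4)\). They also proved that the left and right
topological stable ranks of \(\B(E)\) equal two, the smallest value
compatible with a counterexample. They left open the torsion question, the
order of the obstruction in their own example, and the existence of an
example on a classical sequence or function space
\cite[Questions~7.2, 9.1 and~9.2]{HK}.

Our first result moves the example to a space of continuous functions and
prescribes the whole index group.

\begin{theoremA}
For every abelian group \(G\) there is a compact Hausdorff space \(K\) such
that \(E=C(K)\) satisfies
\[
       \IndG(\B(E))=\Jac(\B(E))\cong G.
\]
More precisely, each component of \(\Inv(\B(E))\) contains an operator
\(I-2ST\) such that \(I-2TS\) is a single exponential. For each component
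other than the identity component, these operators satisfy
\[
 \frac12\in\varepsilon_{\B(E)}(ST)\setminus\varepsilon_{\B(E)}(TS).
\]
\end{theoremA}

Taking \(G=\Z\), we see that the torsion question has a negative answer,
even for algebras of the form \(\B(C(K))\). Theorem~A also answers the first
part of \cite[Question~9.2]{HK} if the \(C(K)\)-spaces are counted as
classical. Our compacta are, however, purpose-built and non-metrisable. For
comparison, \(\Inv(\B(C(K)))\) is contractible whenever \(K\) is uncountable
and metrisable, by \cite{EMS} and Milutin's theorem.

Theorem~A comes from a construction which applies to all Banach algebras.

\begin{theoremB}
For every unital Banach algebra \(A\) there are a Banach space \(E\) and
contractive unital homomorphisms
\[
 A\xrightarrow{\ \iota\ }\B(E)\xrightarrow{\ \pi\ }A,
 \qquad \pi\iota=\mathrm{id}_A,
\]
such that \(\iota:\Inv(A)\to\Inv(\B(E))\) is a homotopy equivalence. In
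particular, \(\iota\) preserves spectra and exponential spectra, and it
induces an isomorphism \(\IndG(A)\cong\IndG(\B(E))\) which carries
\(\Jac(A)\) onto \(\Jac(\B(E))\).
\end{theoremB}

Thus every counterexample to \eqref{eq:comm} can be reproduced in some
\(\B(E)\) without changing its index group. Schr\"oder \cite{Schroder} lists
as open the problems of determining the index groups of Banach algebras and
those of the algebras \(\B(E)\); by Theorem~B the two classes coincide. The
kernel of \(\pi\) cannot in general be the ideal of compact operators, since
some unital Banach algebras are not Calkin algebras
\cite[Theorem~6.1]{Acuaviva}.

The proofs of Theorems~A and~B are carried out in ZFC and use only classical
results. The spaces they produce are non-separable. For countable groups we
can retain both the separability and the optimal stable rank of the example
in \cite{HK}. This step relies on a realisation theorem from the recent
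preprint of Liu and Shen \cite{LS}, quoted below as Theorem~\ref{thm:LS}.

\begin{theoremC}
For every non-zero countable abelian group \(G\) there is a separable Banach
space \(E\) such that
\[
 \IndG(\B(E))=\Jac(\B(E))\cong G
 \quad\text{and}\quad
 \ltsr\B(E)=\rtsr\B(E)=2.
\]
\end{theoremC}

The topological idea is to restrict the Klaja--Ransford matrices to a
three-dimensional ball in \(S^4\) on whose boundary they are diagonal. If
homotopies must respect this boundary condition, the obstruction becomes an
integer-valued degree.

The Banach space construction has several antecedents. Edelstein and
Mityagin \cite{EM} used James spaces and spaces of functions on ordinals to
obtain linear groups with the homotopy type of a matrix group. Loy and Willis
\cite{LW} studied a character of \(\B(C[0,\omega_1])\), which Kania,
Koszmider and Laustsen \cite{KKL} described by evaluation on closed unbounded
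sets. Our map \(\pi\) is an operator-valued analogue of this character. We
use Shelah's club guessing \cite{Shelah} to force its values to preserve
prescribed subspaces. Encoding an algebra by distinguished subspaces goes
back to Brenner and Corner \cite{Brenner,Corner}. The homotopy argument
follows the scheme of Kuiper and Mityagin \cite{Kuiper,Mityagin}.

Along the way we show that the obstruction found by Horv\'ath and Kania has
order two, which answers \cite[Question~9.1]{HK}.

\section{Elementary facts about index groups}

We abbreviate \(\Inv(\B(E))\) to \(\GL(E)\). For norm-continuous maps from a
compact space \(M\) into \(\GL(E)\), the symbol \(\simeq\) denotes homotopy
through such maps. The following deformations are standard; for (ii),
compare \cite[Lemma~7.1]{HK}.

\begin{lemma}\label{lem:moves}
Let \(V,Z\) be Banach spaces and let \(M\) be compact.
\begin{enumerate}
\item If \(u,v:M\to\GL(Z)\) are continuous, then
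      \(u\oplus v\simeq uv\oplus I_Z\).
\item Let \(j\in\B(Z,V)\), and let \(b:M\to\B(V,Z)\) be continuous with
      \(I_V-jb\) everywhere invertible. Then \(I_Z-bj\) is everywhere
      invertible and
      \[
            (I_V-jb)\oplus I_Z\simeq I_V\oplus(I_Z-bj).
      \]
\item If \(w:M\to\GL(Z)\) is continuous, then
      \(\diag(w,I_Z,I_Z,\ldots)\simeq I\) on \(c_0(Z)\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use \((u\oplus I)R_t(I\oplus v)R_t^{-1}\), where \(R_t\) is the
scalar rotation matrix through the angle \(t\in[0,\pi/2]\). For (ii), note
that
\[
 \begin{pmatrix}I&j\\0&I\end{pmatrix}
 \begin{pmatrix}I-jb&0\\0&I\end{pmatrix}
 \begin{pmatrix}I&0\\b&I\end{pmatrix}
 =
 \begin{pmatrix}I&0\\b&I\end{pmatrix}
 \begin{pmatrix}I&0\\0&I-bj\end{pmatrix}
 \begin{pmatrix}I&j\\0&I\end{pmatrix},
\]
and shrink the off-diagonal entries of the outer factors to zero. For (iii),
apply a single homotopy from (i) simultaneously on the coordinate pairs
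\((2,3),(4,5),\ldots\) to reach \(\diag(w,w^{-1},w,w^{-1},\ldots)\). Then do
the same on the pairs \((1,2),(3,4),\ldots\) to reach \(I\).
\end{proof}

\begin{lemma}\label{lem:Calkin}
Let \(E\) be an infinite-dimensional Banach space with Calkin algebra
\(\Calk(E)\). The natural map \(\IndG(\B(E))\to\IndG(\Calk(E))\) is injective
and carries \(\Jac(\B(E))\) onto \(\Jac(\Calk(E))\). Hence, if
\(\IndG(\Calk(E))=\Jac(\Calk(E))\), then
\[
       \IndG(\B(E))=\Jac(\B(E))\cong\IndG(\Calk(E)).
\]
\end{lemma}

\begin{proof}
Suppose that the image of \(U\in\GL(E)\) is a product of exponentials.
Lifting the exponents, we write \(U=V(I+K_0)\) with \(V\in\Inv_0(\B(E))\)
and \(K_0\) compact. The operator \(I+zK_0\) is invertible for all \(z\)
outside a closed discrete subset of \(\C\) which contains neither \(0\) nor
\(1\). Joining \(0\) to \(1\) outside this set gives \(U\in\Inv_0(\B(E))\).
This proves injectivity.

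Continuous unital homomorphisms map Jacobson parts into Jacobson parts.
Conversely, let \(1-ba\in\Inv_0(\Calk(E))\), and lift \(a,b\) to \(S,T\).
Then \(U=I-TS\) is a compact perturbation of an invertible operator, so it is
Fredholm of index zero. Let \(P\) be a projection onto \(\Ker U\), let \(J\)
be an isomorphism of \(\Ker U\) onto a complement of \(\Ran U\), and put
\(T'=T-JPT\). Then \(T'\) lifts \(b\), and
\[
       I-T'S=U+JPTS.
\]
If this operator annihilates \(x\), then \(Ux=0\) and \(PTSx=0\). The first
equation gives \(PTSx=Px=x\), so \(x=0\). Having index zero, \(I-T'S\) is
invertible, and it lies in \(\Inv_0(\B(E))\) by the first paragraph. Thus
\([I-ST']\) belongs to \(\Jac(\B(E))\) and is mapped to \([1-ab]\).
\end{proof}

\begin{remark}
For the space \(E\) of \cite[Theorem~A]{HK} we have
\(\Calk(E)\cong C(S^4,M_2(\C))\). The index group of this algebra is
\(\Z/2\Z\), generated by the Klaja--Ransford class. By
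Lemma~\ref{lem:Calkin}, \(\IndG(\B(E))=\Jac(\B(E))\cong\Z/2\Z\). The class
\([I-2ST]\) constructed there therefore has order two. By
\cite[Proposition~7.3]{HK}, the kernel of the first stabilisation map is the
whole group. This answers \cite[Question~9.1]{HK}.
\end{remark}

\section{The Klaja--Ransford element on a cone}

We write \(H^*\) for integral \v Cech cohomology and \(\dim\) for covering
dimension. We need the following classical facts about a compact Hausdorff
space \(L\) and a closed subset \(L_0\).
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item If \(H^1(L)=0\), then every continuous map \(L\to\T\) has a continuous
      logarithm.
\item (Hopf's classification theorem \cite{Dowker,Spanier}.) If
      \(\dim L\leqslant n\), where \(n\geqslant1\), then pulling back a
      generator gives a bijection from the homotopy classes of maps
      \((L,L_0)\to(S^n,*)\) onto \(H^n(L,L_0)\).
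\item One has \(\dim(L\times[0,1])\leqslant\dim L+1\). If \(L_0\) and all
      closed sets disjoint from it have dimension at most \(n\), then so
      does \(L\) \cite[Chapter~3]{Engelking}.
\end{enumerate}

Call a non-empty compact Hausdorff space \(F\) \emph{admissible} if it is
connected, \(\dim F\leqslant2\) and \(H^1(F)=0\). We identify \(F\) with the
base of its cone \(CF\), which has dimension at most three by (T3). Consider
the \(C^*\)-algebra
\[
 A_F=\{f\in C(CF,M_2(\C)):f(x)\text{ is diagonal for every }x\in F\}.
\]

Let \(S^3\) be the unit sphere of \(\C^2\) and put \(S^1=\{0\}\times\T\). The
natural map \(H^3(S^3,S^1)\to H^3(S^3)\) is an isomorphism; fix a generator
\(\zeta\) of the first group. For \(u\in\Inv(A_F)\), the normalised second
column of \(u\) is a map \(\nu_u:(CF,F)\to(S^3,S^1)\). We define
\[
       \deg u=\nu_u^*\zeta\in H^3(CF,F).
\]
This class depends only on the component of \(u\).

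\begin{proposition}\label{prop:degree}
For admissible \(F\), the degree is a group isomorphism of \(\IndG(A_F)\)
onto \(H^3(CF,F)\). Consequently, \(\IndG(A_F)\cong H^2(F)\).
\end{proposition}

\begin{proof}
Let \(\Pi\) be the group of homotopy classes of maps
\((CF,F)\to(SU(2),1)\) under pointwise multiplication. We claim that the
natural homomorphism \(\Pi\to\IndG(A_F)\) is onto.

By polar decomposition, every component contains a unitary \(u\). By (T1),
\(u|_F=\diag(e^{ih_1},e^{ih_2})\) for continuous real functions \(h_1,h_2\).
Extending these to \(CF\) and multiplying \(u\) by
\(\diag(e^{-ih_1},e^{-ih_2})\), we may assume that \(u|_F=1\). Since \(CF\)
is contractible, \(\det u=e^{ik}\) for a continuous real function \(k\). On
the connected set \(F\), this function is a constant in \(2\pi\Z\), which we
may take to be zero. Multiplication by \(\diag(e^{-ik},1)\) now proves the
claim.

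The second column identifies \(SU(2)\) with \(S^3\). By (T2), the composite
\[
       \Pi\longrightarrow\IndG(A_F)\xrightarrow{\ \deg\ }H^3(CF,F)
\]
is therefore bijective. It is also a homomorphism, because the K\"unneth
formula shows that the multiplication of \(SU(2)\) pulls \(\zeta\) back to
\(\zeta\times1+1\times\zeta\). As the first arrow is a surjective
homomorphism, both arrows are isomorphisms. Finally, the coboundary
\(H^2(F)\to H^3(CF,F)\) is an isomorphism because \(CF\) is contractible.
\end{proof}

\begin{proposition}\label{prop:Jacobson}
Let \(F\) be admissible. Every component of \(\Inv(A_F)\) contains an element
\(1-2ab\) such that \(1-2ba\) is a single exponential. In particular,
\(\Jac(A_F)=\IndG(A_F)\).
\end{proposition}

\begin{proof}
First let \(F=S^2\). We identify its cone with
\[
 \mathbb B=\{(z,r,t)\in\C\times[0,\infty)\times\R:|z|^2+r^2+t^2=1\},
\]
the base being \(\{r=0\}\). The restrictions to \(\mathbb B\) of the matrices
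from \cite{KR} are
\[
 a=\frac1{1+it}\begin{pmatrix}z&0\\r&0\end{pmatrix},
 \qquad
 b=\frac1{1+it}\begin{pmatrix}\overline z&r\\0&0\end{pmatrix}.
\]
They are diagonal when \(r=0\), so they belong to \(A_{S^2}\). With
\(\theta=\pi-4\arctan t\) we have
\[
 1-\frac{2(1-t^2)}{(1+it)^2}=e^{i\theta},
 \qquad\text{and hence}\qquad
 1-2ba=\exp\diag(i\theta,0).
\]
The matrix \(c=1-2ab\) multiplies the vector \((z,r)\) by \(e^{i\theta}\) and
fixes its orthogonal complement. Thus \(c\) is unitary, and
\[
 \nu_c(z,r,t)=(w_1,w_2)
 =\left(-\frac{2zr}{(1+it)^2},\ 1-\frac{2r^2}{(1+it)^2}\right).
\]
This point equals \((0,1)\) exactly when \(r=0\). If \(r>0\), then the
argument of \(1-w_2\) determines \(t\), its modulus then determines \(r\),
and \(w_1\) determines \(z\). So \(\nu_c\) induces a continuous injection of
the three-sphere \(\mathbb B/S^2\) into \(S^3\). By invariance of domain this
injection is a homeomorphism. Hence \(\deg c\) generates
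\(H^3(\mathbb B,S^2)\).

Now let \(F\) be any admissible space. A continuous map \(h:F\to S^2\)
extends to the cones as \(Ch:(CF,F)\to(\mathbb B,S^2)\). Composition with
\(Ch\) is a unital homomorphism \(A_{S^2}\to A_F\), and
\[
       \deg(c\circ Ch)=(Ch)^*\deg c.
\]
By (T2) with \(n=2\) and naturality of the coboundary, the right-hand side
runs through all of \(H^3(CF,F)\) as \(h\) varies. By
Proposition~\ref{prop:degree}, the pairs \(a\circ Ch\), \(b\circ Ch\) account
for every component.
\end{proof}

The algebra \(A_{S^2}\) already answers the torsion question. The next lemma
supplies the remaining groups.

\begin{lemma}\label{lem:F}
For every abelian group \(G\) there is an admissible space \(F\) with
\(H^2(F)\cong G\). If \(G\) is countable, then \(F\) may be chosen
metrisable.
\end{lemma}

\begin{proof}
The kernel of the canonical map \(\Z^{(G)}\to G\) is free and non-zero.
Choose a basis \((\sum_g n_{g\xi}e_g)_{\xi<\lambda}\) of it, where
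\(\lambda\) is a cardinal. Give
\[
       \mathbb L=(\lambda\times[0,1))\setminus\{(0,0)\}
\]
the lexicographic order topology. Adding two endpoints to \(\mathbb L\) gives
a compact connected linearly ordered space. Every open cover of such a space
is refined by a finite chain of intervals, whose nerve is an arc. Thus it is
one-dimensional and acyclic, and the compactly supported cohomology of
\(\mathbb L\) is \(\Z\) in degree one and zero otherwise.

Let \(\Omega_0\) be the one-point compactification of \(G\times\mathbb L\),
with \(G\) discrete. Let \(\Omega_1\subseteq\T^\lambda\) consist of the points
with at most one coordinate different from \(1\); this is the one-point
compactification of a disjoint union of \(\lambda\) open arcs. Both spaces
are connected, and they have dimension one by (T3). Moreover,
\[
       H^1(\Omega_0)=\Z^{(G)},\qquad H^1(\Omega_1)=\Z^{(\lambda)},
\]
where a circle-valued map corresponds to its family of winding numbers.

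Define \(\phi:\Omega_0\to\Omega_1\) as follows. Its \(\xi\)th coordinate
equals \(\exp(2\pi i n_{g\xi}s)\) at the points \((g,(\xi,s))\) with
\(g\in G\) and \(0<s<1\), and equals \(1\) elsewhere. Each coordinate is
continuous, since for fixed \(\xi\) only finitely many \(n_{g\xi}\) are
non-zero. By construction, \(\phi^*e_\xi=\sum_gn_{g\xi}e_g\).

Let \(F\) be the mapping cone of \(\phi\). It is compact, Hausdorff and
connected, and \(\dim F\leqslant2\) by (T3). The exact sequence
\[
 0\longrightarrow H^1(F)\longrightarrow H^1(\Omega_1)
 \xrightarrow{\ \phi^*\ }H^1(\Omega_0)
 \longrightarrow H^2(F)\longrightarrow0
\]
gives \(H^1(F)=0\) and \(H^2(F)\cong G\). If \(G\) is countable, then so is
\(\lambda\), and all these spaces are metrisable.
\end{proof}

\section{Banach spaces with a prescribed symbol algebra}
\label{sec:construction}

In this section we fix a non-zero Banach space \(Y\) and a non-empty family
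\((Y_i)_{i\in\Theta}\) of closed subspaces of \(Y\). Put
\[
 \mathcal A=\{R\in\B(Y):RY_i\subseteq Y_i\text{ for every }i\in\Theta\}.
\]
We shall construct a space \(E\) for which \(\mathcal A\) is a split quotient
of \(\B(E)\).

Choose a regular cardinal \(\kappa>|Y|+|\Theta|\). Since \(Y\) is
uncountable, \(\kappa\geqslant\aleph_2\). A \emph{club} is a closed unbounded
subset of \(\kappa\), and a set is \emph{stationary} if it meets every club.
We use three facts from \cite[Chapter~8]{Jech}. An intersection of fewer than
\(\kappa\) clubs is a club. A function \(\beta\) on a stationary set with
\(\beta(\alpha)<\alpha\) is constant on a stationary subset (Fodor's lemma).
Every stationary set splits into \(\kappa\) stationary sets. For an unbounded
set \(B\subseteq\kappa\), we denote by \(\acc B\) the club
\(\{0<\alpha<\kappa:\sup(B\cap\alpha)=\alpha\}\).

A \emph{ladder} on an ordinal \(\delta\) of cofinality \(\omega\) is a
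cofinal subset of \(\delta\) of order type \(\omega\). The following result
is due to Shelah \cite[Chapter~III]{Shelah}; we recall the usual proof.

\begin{lemma}[Club guessing]\label{lem:guess}
Let \(\Sigma\subseteq\kappa\) be a stationary set of ordinals of cofinality
\(\omega\). There are ladders \(L_\delta\) on the ordinals
\(\delta\in\Sigma\) such that every club contains some \(L_\delta\).
\end{lemma}

\begin{proof}
Start with arbitrary ladders \(L_\delta\). For a club \(D\) and
\(\delta\in\Sigma\cap\acc D\), the set
\[
 L_\delta^D=\{\max(D\cap[0,\eta]):\eta\in L_\delta,\ \eta\geqslant\min D\}
\]
is a ladder on \(\delta\) contained in \(D\). If the lemma fails, we can
recursively choose decreasing clubs \((D_\xi)_{\xi<\omega_1}\) such that
\(D_{\xi+1}\) contains none of the ladders \(L_\delta^{D_\xi}\). Since
\(\kappa>\omega_1\), there is
\(\delta\in\Sigma\cap\acc\bigcap_\xi D_\xi\). For each \(\eta\in L_\delta\),
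either \(D_\xi\cap[0,\eta]\) is eventually empty, or its maximum is
non-increasing in \(\xi\) and so eventually constant. As \(L_\delta\) is
countable, some \(\xi<\omega_1\) satisfies
\(L_\delta^{D_\xi}=L_\delta^{D_{\xi+1}}\subseteq D_{\xi+1}\). This is a
contradiction.
\end{proof}

Let \(W\) be the stationary set of ordinals below \(\kappa\) of cofinality
\(\omega_1\). Choose pairwise disjoint stationary sets \(\Sigma_i\),
\(i\in\Theta\), of ordinals of cofinality \(\omega\), and apply
Lemma~\ref{lem:guess} to each of them. Enumerate the resulting ladder on
\(\delta\) as \(\delta_0<\delta_1<\cdots\), and put
\[
       H_\delta=\bigcup_{n\geqslant0}(\delta_{2n},\delta_{2n+1}].
\]
Let \(X\) be the closed linear span in \(\ell_\infty(\kappa,Y)\) of the
functions
\begin{equation}\label{eq:generators}
 \one_{[0,\alpha]}y\quad(\alpha<\kappa,\ y\in Y),
 \qquad
 \one_{H_\delta}y\quad(i\in\Theta,\ \delta\in\Sigma_i,\ y\in Y_i).
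\end{equation}

\begin{lemma}\label{lem:X}
The space \(X\) has the following properties.
\begin{enumerate}
\item For \(\beta<\kappa\), the map \(P_\beta f=\one_{[0,\beta]}f\) is a
      projection on \(X\) whose range has density less than \(\kappa\).
      Every \(f\in X\) lies in some \(P_\beta X\).
\item If \(f\in X\) and \(\alpha\in W\), then \(f\) is constant on
      \([\beta,\alpha]\) for some \(\beta<\alpha\).
\item If \(f\in X\) and \(\delta\in\Sigma_i\), then \(f(\alpha)+Y_i\)
      converges in \(Y/Y_i\) as \(\alpha\) increases to \(\delta\).
\end{enumerate}
\end{lemma}

\begin{proof}
If \(\beta\geqslant\delta\), then \(H_\delta\subseteq[0,\beta]\). If
\(\beta<\delta\), then the indicator of \(H_\delta\cap[0,\beta]\) is a finite
linear combination of functions \(\one_{[0,\alpha]}\) with
\(\alpha\leqslant\beta\). So \(P_\beta X\) is the closed span of those
generators \eqref{eq:generators} whose ordinal index is at most \(\beta\),
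and there are fewer than \(\kappa\) of them. Every \(f\in X\) lies in the
closed span of countably many generators. This proves (i).

The same description shows that, for a limit ordinal \(\alpha\), every
generator other than those of the form \(\one_{H_\alpha}y\) is constant on
some interval \([\beta,\alpha]\) with \(\beta<\alpha\). If \(\alpha\in W\),
there are no exceptional generators, and one \(\beta<\alpha\) serves any
countable set of generators. This gives (ii). If
\(\alpha=\delta\in\Sigma_i\), the exceptional generators vanish modulo
\(Y_i\). Thus (iii) holds for all generators, and it passes to linear
combinations and uniform limits.
\end{proof}

\begin{lemma}\label{lem:sums}
Let \(\Sigma\subseteq W\) be stationary, and let \(g_\alpha\in X\) satisfy
\(g_\alpha(\alpha)\neq0\) for \(\alpha\in\Sigma\). There are a stationary set
\(\Sigma'\subseteq\Sigma\) and \(\eta>0\) such that
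\[
       \|g_{\alpha_1}+\cdots+g_{\alpha_n}\|\geqslant n\eta
       \qquad(n\geqslant1,\ \alpha_1,\ldots,\alpha_n\in\Sigma').
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:X}(ii) and Fodor's lemma, there is a single \(\beta\) such
that \(g_\alpha(\beta)=g_\alpha(\alpha)\) for stationarily many \(\alpha\).
Since \(|Y|<\kappa\), these values equal a fixed \(y\neq0\) on a smaller
stationary set \(\Sigma'\). Take \(\eta=\|y\|\) and evaluate the sum at
\(\beta\).
\end{proof}

For a club \(D\), put
\[
       N_D=\{f\in X:f(\alpha)=0\text{ for all }\alpha\in D\cap W\}.
\]
This closed subspace is invariant under every \(P_\beta\).

\begin{lemma}\label{lem:local}
Let \(V\) be either \(X\) or one of the spaces \(N_D\), and let
\(T\in\B(V,X)\). There is a club \(D'\) such that
\[
 f(\alpha)=0\quad\Longrightarrow\quad(Tf)(\alpha)=0
 \qquad(f\in V,\ \alpha\in D'\cap W).
\]
\end{lemma}

\begin{proof}
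Otherwise there are a stationary set \(\Sigma\subseteq W\) and functions
\(f_\alpha\in V\), \(\alpha\in\Sigma\), with \(f_\alpha(\alpha)=0\) and
\((Tf_\alpha)(\alpha)\neq0\). At least one of \(P_\alpha f_\alpha\) and
\(f_\alpha-P_\alpha f_\alpha\) has the same two properties. After normalising
and shrinking \(\Sigma\), we may therefore assume that \(\|f_\alpha\|=1\) and
that one of the following two cases holds for all \(\alpha\in\Sigma\).

Suppose that \(f_\alpha=P_\alpha f_\alpha\). Since \(f_\alpha(\alpha)=0\),
Lemma~\ref{lem:X}(ii) gives \(f_\alpha\in P_\beta X\) for some
\(\beta<\alpha\). By Fodor's lemma we may take \(\beta\) independent of
\(\alpha\). The space \(V\cap P_\beta X\) has density less than \(\kappa\),
so by regularity \(T\) maps it into some \(P_\gamma X\). Then
\((Tf_\alpha)(\alpha)=0\) for \(\alpha>\gamma\), a contradiction.

Suppose instead that \(P_\alpha f_\alpha=0\). Apply Lemma~\ref{lem:sums} to
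\(g_\alpha=Tf_\alpha\). Each \(f_\alpha\) has bounded support lying above
\(\alpha\), so we can choose \(\alpha_1<\alpha_2<\cdots\) in \(\Sigma'\) for
which these supports are disjoint. Then
\(\|f_{\alpha_1}+\cdots+f_{\alpha_n}\|=1\), and hence
\(\|T\|\geqslant n\eta\) for every \(n\). This is again impossible.
\end{proof}

\begin{lemma}\label{lem:negligible}
Let \(V\) be the \(c_0\)-sum of an arbitrary family \((V_k)\), where each
\(V_k\) is one of the spaces \(N_D\). Every \(T\in\B(V,X)\) has range in
\(N_{D'}\) for some club \(D'\).
\end{lemma}

\begin{proof}
For a single summand this follows from Lemma~\ref{lem:local}. If it fails in
general, then for stationarily many \(\alpha\in W\) there are an index
\(k(\alpha)\) and a unit vector \(v_\alpha\in V_{k(\alpha)}\) with
\((Tv_\alpha)(\alpha)\neq0\). Apply Lemma~\ref{lem:sums} to
\(g_\alpha=Tv_\alpha\). A finite sum of unit vectors from distinct summands
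has norm one, so \(k\) takes only finitely many values on \(\Sigma'\). It is
therefore constant on a stationary set, contrary to the case of a single
summand.
\end{proof}

\begin{proposition}\label{prop:symbol}
For every \(T\in\B(X)\) there are \(R\in\mathcal A\) with
\(\|R\|\leqslant\|T\|\) and a club \(D\) such that
\begin{equation}\label{eq:symbol}
       (Tf)(\alpha)=Rf(\alpha)\qquad(f\in X,\ \alpha\in D\cap W).
\end{equation}
\end{proposition}

\begin{proof}
Define \(R_\alpha\in\B(Y)\) by
\(R_\alpha y=(T(\one_{[0,\alpha]}y))(\alpha)\), so that
\(\|R_\alpha\|\leqslant\|T\|\). The function
\(f-\one_{[0,\alpha]}f(\alpha)\) vanishes at \(\alpha\). Hence
Lemma~\ref{lem:local} gives a club \(D\) such that
\[
       (Tf)(\alpha)=R_\alpha f(\alpha)\qquad(f\in X,\ \alpha\in D\cap W).
\]

Fix \(y\in Y\). By Lemma~\ref{lem:X}(ii) and Fodor's lemma, there is
\(\beta_y<\kappa\) such that \(T(\one_{[0,\gamma]}y)\) is constant on
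\([\beta_y,\gamma]\) for unboundedly many \(\gamma\in W\). The value of this
function at \(\alpha\in D\cap W\cap[0,\gamma]\) is \(R_\alpha y\). Thus
\(R_\alpha y\) is the same for all \(\alpha\in D\cap W\) above \(\beta_y\).
Since \(\sup_y\beta_y<\kappa\), removing an initial segment from \(D\) gives
\eqref{eq:symbol} with a single \(R\in\B(Y)\).

It remains to show that \(R\in\mathcal A\). Let \(y\in Y_i\). By the choice
of the ladders, there is \(\delta\in\Sigma_i\) such that every \(\delta_n\)
belongs to \(\acc(D\cap W)\). Choose
\(\alpha_n\in D\cap W\cap(\delta_n,\delta_{n+1})\), and put
\(g=T(\one_{H_\delta}y)\). By \eqref{eq:symbol},
\[
       g(\alpha_{2n})=Ry,\qquad g(\alpha_{2n+1})=0.
\]
The ordinals \(\alpha_n\) increase to \(\delta\), so Lemma~\ref{lem:X}(iii)
forces \(Ry\in Y_i\).
\end{proof}

We now add a summand which leaves the symbols unchanged and makes room for
homotopies. Let \(Z_0\) be the \(c_0\)-sum of the spaces \(N_D\) over all
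clubs \(D\). Put \(\mu=|X|+|Z_0|\), take a set \(\Lambda\) of cardinality
\(\mu^+\), and define
\[
       Z=c_0(\Lambda,Z_0),\qquad E=X\oplus_\infty Z.
\]
Reindexing the summands gives
\begin{equation}\label{eq:absorb}
       Z\cong c_0(Z),\qquad Z\cong N_D\oplus Z\quad\text{for every club }D.
\end{equation}
Let \(p:E\to X\) be the coordinate projection.

\begin{proposition}\label{prop:split}
There are contractive unital homomorphisms \(\iota:\mathcal A\to\B(E)\) and
\(\pi:\B(E)\to\mathcal A\) with \(\pi\iota=\mathrm{id}\). Moreover,
\(\pi(T)=0\) if and only if \(\Ran pT\subseteq N_D\) for some club \(D\).
\end{proposition}

\begin{proof}
Let \(T\in\B(E)\). Apply Proposition~\ref{prop:symbol} to \(pT|_X\) and
Lemma~\ref{lem:negligible} to \(pT|_Z\). We obtain \(\pi(T)\in\mathcal A\),
of norm at most \(\|T\|\), and a club \(D\) such that
\[
 (pTe)(\alpha)=\pi(T)\bigl((pe)(\alpha)\bigr)
 \qquad(e\in E,\ \alpha\in D\cap W).
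\]
Finitely many clubs always have a common point in \(W\), and evaluation at
that point maps \(X\) onto \(Y\). Hence this formula determines \(\pi(T)\)
uniquely. It also shows that \(\pi\) is linear, unital and multiplicative,
with the stated kernel.

An operator \(R\in\mathcal A\), acting pointwise, maps the set of generators
\eqref{eq:generators} into itself. It therefore acts on \(X\), on every
\(N_D\), and so coordinatewise on \(E\), with norm at most \(\|R\|\). This
defines \(\iota(R)\), and \(\pi(\iota(R))=R\).
\end{proof}

\begin{lemma}\label{lem:CK}
If \(Y\) is a commutative \(C^*\)-algebra and every \(Y_i\) is a closed ideal,
then \(E\) is isomorphic to \(C(K)\) for some compact Hausdorff space \(K\).
\end{lemma}

\begin{proof}
The set of generators \eqref{eq:generators} is self-adjoint. Let
\(\delta\in\Sigma_i\) and \(y\in Y_i\), and consider a second generator
\(\one_By'\), where \(B=[0,\beta]\) or \(B=H_{\delta'}\) with
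\(\delta'\geqslant\delta\). On \(H_\delta\), the function \(\one_B\) agrees
with a finite linear combination of functions \(\one_{[0,\alpha]}\). So the
product \((\one_{H_\delta}y)(\one_By')\) is a linear combination of functions
\(P_\alpha(\one_{H_\delta}yy')\). These belong to \(X\) because
\(yy'\in Y_i\). A product of two generators of the first kind is again a
generator.

Thus \(X\) is a \(C^*\)-subalgebra of \(\ell_\infty(\kappa,Y)\), and each
\(N_D\) is a closed ideal in it. Hence \(E\) is a commutative
\(C^*\)-algebra, and its unitisation is some \(C(K)\). The space \(Z\) is
non-zero, as \(\one_{\{0\}}y\in N_D\) for all \(y\in Y\). By
\eqref{eq:absorb} it contains a complemented copy of \(c_0\). Therefore
\(E\cong E\oplus\C\cong C(K)\) as Banach spaces.
\end{proof}

\section{The operator-algebra counterexamples}

We keep the notation of Section~\ref{sec:construction}. To compute the index
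group of \(\B(E)\), we must show that the kernel of \(\pi\) contributes no
components. In fact, it contributes no homotopy at all.

\begin{theorem}\label{thm:homotopy}
The group \(\mathcal G=\{U\in\GL(E):\pi(U)=1\}\) is contractible.
Consequently, \(\iota\) and \(\pi\) are mutually inverse homotopy equivalences
between \(\Inv(\mathcal A)\) and \(\GL(E)\).
\end{theorem}

\begin{proof}
Let \(M\) be a compact metrisable space with a countable dense subset
\(M_0\), and let \(u:M\to\mathcal G\) be continuous. We show in three steps
that \(u\simeq I\) in \(\GL(E)\).

\smallskip
\emph{Step 1: a block decomposition.}
Regard \(E\) as the \(c_0\)-sum of spaces \(E_k\), \(k\in\Lambda\cup\{*\}\),
where \(E_*=X\) and \(E_k=Z_0\) otherwise. Let \(p_k\) be the coordinate
projections. Join \(k\) and \(l\) by an edge if, for some \(s\in M_0\), one of
the operators \(p_lu(s)|_{E_k}\) and \(p_ku(s)|_{E_l}\) is non-zero.

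Each vertex \(k\) has at most \(\mu\) neighbours. Indeed, there are at most
\(\mu\) vectors \(u(s)x\) with \(s\in M_0\) and \(x\in E_k\), and each has
countable support. Also, some family of at most \(\mu\) functionals
\(\varphi\) separates the points of \(E_k\). Each \(\varphi p_ku(s)\) is a
functional on a \(c_0\)-sum, so it vanishes on all but countably many
summands.

The components of this graph thus have cardinality at most \(\mu\), and there
are \(\mu^+\) of them. Divide them into three families of cardinality
\(\mu^+\). This gives
\[
       E=(X\oplus Z_1)\oplus Z_2\oplus Z_3,
       \qquad u=u_1\oplus u_2\oplus u_3,
\]
where each of \(Z_1,Z_2,Z_3\) is a copy of \(Z\). The decomposition of \(u\)
holds on \(M_0\), and hence on \(M\), and all three blocks are invertible.
Identifying \(Z_2\) and \(Z_3\) with \(Z\), we obtain from
Lemma~\ref{lem:moves}(i) that
\[
 u\simeq v\oplus I_{Z_3},
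 \qquad\text{where }v=u_1\oplus u_2u_3
 \text{ acts on }V=X\oplus Z_1\oplus Z_2.
\]

\smallskip
\emph{Step 2: moving the operator into \(Z_3\).}
For \(s\in M_0\), Proposition~\ref{prop:split} gives a club \(D_s\) with
\(\Ran p(I-u(s))\subseteq N_{D_s}\). Put \(D=\bigcap_{s\in M_0}D_s\). By
continuity, \(\Ran p(I-u(s))\subseteq N_D\) for every \(s\in M\). Since \(u\)
and \(v\) have the same first block,
\[
       \Ran(I_V-v(s))\subseteq N_D\oplus Z_1\oplus Z_2\qquad(s\in M).
\]
By \eqref{eq:absorb}, there is an isomorphic embedding \(j:Z_3\to V\) whose
range is the space on the right. The map \(b(s)=j^{-1}(I_V-v(s))\) is
continuous, and \(v=I_V-jb\). By Lemma~\ref{lem:moves}(ii),
\[
       v\oplus I_{Z_3}\simeq I_V\oplus w,
       \qquad\text{where }w=I_{Z_3}-bj.
\]

\smallskip
\emph{Step 3: removing \(w\).}
The map \(I_V\oplus w\) is the identity on \(Z_2\), and \(Z_2\cong c_0(Z_3)\).
Applying Lemma~\ref{lem:moves}(iii) on \(Z_3\oplus Z_2\) gives
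\(I_V\oplus w\simeq I\). Thus \(u\simeq I\) in \(\GL(E)\).

\smallskip
The map \(\rho(U)=\iota(\pi(U))^{-1}U\) retracts \(\GL(E)\) onto
\(\mathcal G\), so \(u\) is also homotopic to \(I\) within \(\mathcal G\).
Taking \(M\) to be a point or a sphere, we see that \(\mathcal G\) is
path-connected and has trivial homotopy groups. It is an open subset of the
closed affine subspace \(I+\Ker\pi\). A weak homotopy equivalence between
metrisable Banach manifolds is a homotopy equivalence \cite{Palais}, so
\(\mathcal G\) is contractible. Finally, \(U\mapsto(\pi(U),\rho(U))\) is a
homeomorphism of \(\GL(E)\) onto \(\Inv(\mathcal A)\times\mathcal G\), and it
sends \(\iota(R)\) to \((R,I)\).
\end{proof}

\begin{proof}[Proof of Theorem B]
Take \(Y=A\oplus_\infty A\), with the closed subspaces
\[
       \{0\}\oplus A
       \qquad\text{and}\qquad
       \{(x,xr):x\in A\}\quad(r\in A).
\]
An operator preserving the first subspace and the graphs for \(r=0\) and
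\(r=1\) has the form \(R\oplus R\). It preserves all the graphs exactly when
\(R(xr)=R(x)r\) for all \(x,r\in A\), that is, when \(R\) is left
multiplication by \(R(1)\). Thus \(\mathcal A\) is isometrically isomorphic to
\(A\), and Proposition~\ref{prop:split} and Theorem~\ref{thm:homotopy} apply.

Both \(\iota\) and \(\pi\) preserve invertibility, identity components and
Jacobson parts. They satisfy \(\pi\iota=\mathrm{id}\) and induce mutually
inverse maps of index groups. This gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose an admissible space \(F\) with \(H^2(F)\cong G\) by Lemma~\ref{lem:F}.
Let \(Y\) be the commutative \(C^*\)-algebra \(C(CF,\C^2)\), with the closed
ideals
\[
 \{y:y(x)=0\}\quad(x\in CF),
 \qquad
 \{y:y_k(x)=0\}\quad(x\in F,\ k=1,2).
\]
Suppose that \(R\in\B(Y)\) preserves the ideals of the first kind. Let \(f\)
be the continuous matrix function whose columns are the images under \(R\) of
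the constant functions \((1,0)\) and \((0,1)\). Applying \(R\) to the
difference between \(y\) and the constant function \(y(x)\) gives
\((Ry)(x)=f(x)y(x)\). Conversely, every such multiplication operator preserves
the ideals of the first kind. It preserves those of the second kind exactly
when \(f\) is diagonal on \(F\). Hence \(\mathcal A\cong A_F\) as Banach
algebras.

By Theorem~\ref{thm:homotopy} and Proposition~\ref{prop:degree},
\[
       \IndG(\B(E))\cong\IndG(A_F)\cong G,
\]
the first isomorphism being induced by \(\iota\). Given a component of
\(\GL(E)\), apply Proposition~\ref{prop:Jacobson} to the corresponding
component of \(\Inv(A_F)\), and put \(S=\iota(a)\) and \(T=\iota(b)\). Then
\(I-2ST\) lies in the given component and \(I-2TS\) is an exponential.
Multiplication by \(1/2\) preserves components, which gives the assertion
about exponential spectra. Finally, \(E\) is isomorphic to some \(C(K)\) by
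Lemma~\ref{lem:CK}, and all these conclusions are invariant under isomorphism.
\end{proof}

The second part of \cite[Question~9.2]{HK} asks which properties of \(E\)
imply \eqref{eq:comm} for \(\B(E)\). Theorem~B excludes a natural candidate.
Here we use the recent result of Ravnanger, R{\o}rdam and Toyota
\cite[Theorem~1.1]{RRT} that some properly infinite unital \(C^*\)-algebra is
not \(K_1\)-injective.

\begin{corollary}
There is a Banach space \(E\) which contains a complemented copy of
\(E\oplus E\) and for which \eqref{eq:comm} fails in \(\B(E)\).
\end{corollary}

\begin{proof}
Let \(A\) be such a \(C^*\)-algebra. Choose a unitary \(u\notin\Inv_0(A)\) and
\(n\geqslant2\) with \(\diag(u,1,\ldots,1)\in\Inv_0(M_n(A))\). Choose also
isometries \(s_1,\ldots,s_n\in A\) with orthogonal ranges. The map
\[
 (x_{kl})\longmapsto\sum_{k,l}s_kx_{kl}s_l^*+1-\sum_ks_ks_k^*
\]
is a continuous group homomorphism \(\Inv(M_n(A))\to\Inv(A)\). With
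\(a=s_1^*\) and \(b=s_1(1-u)\), it sends \(\diag(u,1,\ldots,1)\) to \(1-ba\).
So \(1-ba\in\Inv_0(A)\), whereas \(1-ab=u\). Now apply Theorem~B. The
relations \(\iota(s_k^*)\iota(s_l)=\delta_{kl}I\) for \(k,l\leqslant2\) show
that the identity of \(E\oplus E\) factors through \(E\).
\end{proof}

\section{Separable examples of stable rank two}

A tuple in a unital Banach algebra \(A\) is \emph{left-unimodular} if it
generates \(A\) as a left ideal. The rank \(\ltsr A\) is the least \(m\) for
which such tuples are dense in \(A^m\), and \(\rtsr A\) is defined in the same
way using right ideals. We quote the following result from
\cite[Theorem~1.1 and Corollary~1.3]{LS}.

\begin{theorem}[Liu--Shen]\label{thm:LS}
Let \(A\) be a unital Banach algebra, and let \((I_r)\) be a decreasing
sequence of proper closed ideals of finite codimension with
\(\bigcap_rI_r=\{0\}\). Suppose that the closed balls of \(A\) are compact in
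the topology defined by the seminorms \(a\mapsto\|a+I_r\|\). Then \(A\) is
isometrically isomorphic to the Calkin algebra of a separable Banach space.
\end{theorem}

We apply it to a dense subalgebra of \(A_F\), where \(F\) is admissible and
metrisable. By Szpilrajn's theorem \cite[Chapter~VII]{HW}, a separable
metrisable space of dimension at most three has a compatible metric for which
its four-dimensional Hausdorff measure is zero. Fix such a metric on \(CF\).
Let \(\AL\) be the Banach algebra of Lipschitz functions in \(A_F\), with the
norm \(\|f\|_\infty+\operatorname{Lip}(f)\).

\begin{lemma}\label{lem:Lip}
The algebra \(\AL\) has the following properties.
\begin{enumerate}
\item It satisfies the hypotheses of Theorem~\ref{thm:LS}.
\item \(\IndG(\AL)=\Jac(\AL)\cong H^2(F)\).
\item Its left and right topological stable ranks are at most two.
\end{enumerate}
\end{lemma}

\begin{proof}
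(i) Let \(I_r\) consist of the functions which vanish at the first \(r\) terms
of a fixed dense sequence in \(CF\). These are proper closed ideals of finite
codimension with zero intersection. The associated topology is that of
pointwise convergence on the sequence. By the Arzel\`a--Ascoli theorem and
lower semicontinuity of the Lipschitz constant, closed balls of \(\AL\) are
compact even in the uniform norm.

(ii) By the Stone--Weierstrass theorem, the Lipschitz functions are dense in
\(C(CF)\), and those vanishing on \(F\) are dense in \(C_0(CF\setminus F)\).
So \(\AL\) is dense in \(A_F\), and it is clearly inverse-closed. Every
component of \(\Inv(A_F)\) therefore meets \(\Inv(\AL)\). A path in
\(\Inv(A_F)\) with endpoints in \(\AL\) can be replaced by a polygonal one
with vertices in \(\AL\), and such a path is continuous in the Lipschitz norm.
Thus the inclusion induces an isomorphism of index groups. Small uniform
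perturbations of \(a\) and \(b\) do not change the components of \(1-2ab\) and
\(1-2ba\). Hence (ii) follows from Propositions~\ref{prop:degree}
and~\ref{prop:Jacobson}.

(iii) Let \(f_1,f_2\in\AL\), and put
\[
 N=\bigcup_{x\in CF}\sigma(f_1(x))\times\sigma(f_2(x))\subseteq\C^2.
\]
The eigenvalues of \(f_k(x)\) are \((\tau_k(x)\pm\sqrt{\Delta_k(x)})/2\),
where the trace \(\tau_k\) and the discriminant \(\Delta_k\) are Lipschitz.
The plane is the union of \(\{0\}\) and countably many closed discs missing
\(0\), and on each of these sets the square root has a Lipschitz branch. So
\(N\) is a countable union of Lipschitz images of subsets of \(CF\). By the
choice of the metric, \(N\) has measure zero in \(\C^2\).

Choose \((\lambda_1,\lambda_2)\notin N\) arbitrarily close to zero, and put
\(g_k=f_k-\lambda_k1\). At each point, at least one of the matrices
\(g_1(x),g_2(x)\) is invertible. Thus \(g_1^*g_1+g_2^*g_2\) and
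\(g_1g_1^*+g_2g_2^*\) are invertible in \(\AL\), so \((g_1,g_2)\) is both left-
and right-unimodular.
\end{proof}

We need two facts from Fredholm theory \cite[Section~16]{Muller}. An operator
is left-invertible modulo compact operators exactly when its kernel is
finite-dimensional and its range is closed and complemented. It is
right-invertible modulo compact operators exactly when its kernel is
complemented and its range has finite codimension.

\begin{proof}[Proof of Theorem C]
Choose a metrisable admissible \(F\) with \(H^2(F)\cong G\). By
Theorem~\ref{thm:LS} and Lemma~\ref{lem:Lip}(i), there is a separable space
\(E\) with \(\Calk(E)\cong\AL\). Lemmas~\ref{lem:Calkin} and~\ref{lem:Lip}(ii)
give \(\IndG(\B(E))=\Jac(\B(E))\cong G\).

There is no Fredholm operator between \(E\) and \(E^2\). Indeed, passing to
the Calkin algebra and evaluating at a point of \(CF\) would produce a
\(4\times2\) scalar matrix with a two-sided inverse.

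By Lemma~\ref{lem:Lip}(iii), any column \(E\to E^2\) can be approximated by a
column \(U\) which is left-invertible modulo compact operators. Since \(U\) is
not Fredholm, its range has an infinite-dimensional closed complement. Let
\(J\) embed \(\Ker U\) into that complement, and let \(P\) be a projection
onto \(\Ker U\). For every \(t>0\), the operator \(U+tJP\) is injective. As a
finite-rank perturbation of \(U\), it has closed complemented range, so it is
left-invertible. Hence \(\ltsr\B(E)\leqslant2\).

Likewise, any row \(E^2\to E\) can be approximated by a row \(U\) which is
right-invertible modulo compact operators, and then \(\Ker U\) is
infinite-dimensional. Let \(P\) project onto a subspace of \(\Ker U\) whose
dimension is the codimension of \(\Ran U\). Let \(J\) map this subspace onto a
complement of \(\Ran U\). For \(t>0\), the operator \(U+tJP\) maps \(\Ker P\)
onto \(\Ran U\) and \(\Ran P\) onto that complement. It is thus surjective,
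and its kernel is complemented, so it is right-invertible. Hence
\(\rtsr\B(E)\leqslant2\).

If either rank were one, the invertible operators would be dense, and
\eqref{eq:comm} would hold by Murphy's theorem \cite{Murphy}; see
\cite[Corollary~7.6]{HK}. This is impossible because \(G\neq0\).
\end{proof}

\section{Open problems}

The spaces in Theorem~A are very large, while those in Theorem~C have few
operators. Neither construction addresses the familiar separable sequence
spaces.

\begin{question}
Can \eqref{eq:comm} fail in \(\B(E)\) when \(E\) has an unconditional basis?
\end{question}

By Theorem~B, the next question has the same answer for general Banach
algebras and for the algebras \(\B(E)\).

\begin{question}
Which non-abelian groups, if any, occur as \(\IndG(A)\) for a unital Banach
algebra satisfying \(\Jac(A)=\IndG(A)\)?
\end{question}

\end{document}
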